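\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\DeclareMathOperator{\incpro}{IncPro}
\DeclareMathOperator{\togpro}{TogPro}
\DeclareMathOperator{\row}{Row}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Fix}{Fix}
\newcommand{\inc}[2]{\mathrm{Inc}^{#1}(#2)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{MainA}{Theorem~\ref{thm:ranked}}
\newtheorem*{MainB}{Theorem~\ref{thm:classify}}
\newtheorem*{MainC}{Theorem~\ref{thm:birational}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Rowmotion, increasing labeling promotion, and rank functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

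\begin{document}

\begin{abstract}
In 2017, K.\ Dilks, J.\ Striker, and C.\ Vorland defined promotion on the increasing labelings of a finite poset $P$ with restricted labels. Their main theorem states that this action has the orbit structure of rowmotion on an associated poset, provided the restrictions satisfy a column condition.

In this paper, we determine the posets for which the two actions correspond. If $P$ is ranked, they correspond for all restrictions, with no column condition. If $P$ is not ranked, their orbit structures differ for some restrictions that satisfy the column condition, so the original theorem fails for every such poset. More generally, both actions update the labels one at a time, and we classify all update orders by the orbit structures they produce. We also show that birational toggle-promotion by columns is smoothly conjugate to birational rowmotion exactly when the poset is ranked.
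\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In this paper, we find the exact range of validity of the correspondence between \emph{increasing labeling promotion} and \emph{rowmotion}. We write the two actions as products of the same operators, one for each poset element, taken in opposite orders. We then show that counting periodic points of such a product recovers the order of its factors, up to the moves that obviously preserve conjugacy.

Our starting point is the work of K.~Dilks, J.~Striker, and C.~Vorland~\cite{DSV}, whose main theorem we strengthen for ranked posets and correct for all others. Subsection~\ref{subsec:main} states our results, and Subsection~\ref{subsec:history} compares them with earlier work.

\subsection{Main results}\label{subsec:main}
We fix a finite poset $P$ with $n\geq1$ elements and write $E$ for its set of \emph{covers}, the pairs $(p,p')$ with $p\lessdot p'$. For a function $h$ on $P$, define $\partial h$ on $E$ by $\partial h(p,p')=h(p')-h(p)$. Inequalities between vectors are coordinatewise, and an integer also denotes the corresponding constant vector. The poset is \emph{ranked} if $\partial\rk=1$ for some $\rk:P\to\Z$.

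\begin{definition}[\cite{DSV}]
A \emph{restriction function} $R$ assigns a finite nonempty set $R(p)\subset\Z$ to each $p\in P$. It is \emph{consistent} if $\min R(p)$ and $\max R(p)$ both increase strictly along covers. The set $\inc{R}{P}$ of \emph{increasing labelings} consists of the $f:P\to\Z$ with $\partial f\geq1$ and $f(p)\in R(p)$ for all $p$.

If $k\in R(p)$ is not the largest label, let $k^+$ be the next label of $R(p)$. The involution $\rho_k$ exchanges $k$ and $k^+$ at every element where this change keeps the labeling increasing. \emph{Promotion} is $\incpro=\cdots\circ\rho_2\circ\rho_1\circ\rho_0\circ\cdots$.
\end{definition}

For consistent $R$, the labelings in $\inc{R}{P}$ correspond to the order ideals $J(\Gamma(P,R))$ of a poset $\Gamma(P,R)$ whose elements are pairs $(p,k)$; see Subsection~\ref{subsec:gamma}. Rowmotion, $\row$, sends an order ideal to the ideal generated by the minimal elements of its complement. A \emph{column toggle order} on a poset is an integer function that changes by $\pm1$ along each cover.

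Theorem~4.1 of \cite{DSV} states that $\incpro$ and $\row$ have the same orbit structure if $H_\Gamma(p,k)=k$ is a column toggle order on $\Gamma(P,R)$. This hypothesis holds whenever every $R(p)$ is an interval \cite[Lemma~4.23]{DSV}. Our \textbf{first main result} shows that the deciding condition concerns $P$ rather than $R$.

\begin{MainA}
The following are equivalent.
\begin{enumerate}
\item $P$ is ranked.
\item For every consistent $R$, there is an equivariant bijection from $\inc{R}{P}$ under $\incpro$ to $J(\Gamma(P,R))$ under $\row$.
\item Such a bijection exists for every consistent $R$ whose values are intervals.
\end{enumerate}
\end{MainA}

Thus the column hypothesis can be deleted when $P$ is ranked, and \cite[Theorem~4.1]{DSV} has a counterexample on every other poset. Example~\ref{ex:pentagon} is a counterexample with thirteen labelings. The implication (1)$\Rightarrow$(2) extends to $P$-strict labelings (Corollary~\ref{cor:pstrict}).

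To state a more general theorem, we use the following operators.

\begin{definition}\label{def:whirl}
Let $f\in\inc{R}{P}$ and $p\in P$, and let $k_1<\dots<k_j$ be the labels in $R(p)$ that $p$ may take when all other labels of $f$ are held fixed. The \emph{whirl} $w_p$ changes the label of $p$ from $k_i$ to $k_{i-1}$, where $k_0=k_j$.

An \emph{ordering} is any list $\pi=(p_1,\dots,p_n)$ of the elements of $P$. Put $w_\pi=w_{p_n}\circ\cdots\circ w_{p_1}$. Define $\alpha_\pi\in\{0,1\}^E$ by setting $\alpha_\pi(p,p')=1$ exactly when $p$ precedes $p'$ in $\pi$. Orderings $\pi$ and $\sigma$ are \emph{equivalent} if $\alpha_\pi-\alpha_\sigma=\partial h$ for some $h:P\to\Z$.
\end{definition}

We will see that promotion is $w_\pi$ with $\alpha_\pi=1$, and rowmotion is $w_\pi$ with $\alpha_\pi=0$. Our \textbf{second main result} treats all pairs of orderings.

\begin{MainB}
The maps $w_\pi$ and $w_\sigma$ have the same orbit structure on $\inc{R}{P}$ for every consistent $R$ if and only if $\pi$ and $\sigma$ are equivalent.
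\end{MainB}

For equivalent orderings, Theorem~\ref{thm:shift} gives the bijection by a formula. It also recovers part of the correspondence on unranked posets: if $P$ has a rank function modulo $m$, then promotion and rowmotion have equally many orbits of each size dividing $m$.

Finally, \cite[Theorem~4.19]{DSV} states that for any column toggle order $H$ on any poset, the action $\togpro_H$, which toggles the elements in increasing order of $H$, is conjugate to $\row$. Our \textbf{third main result} is a sharp replacement. The local families in its statement (Definition~\ref{def:local}) include the combinatorial, piecewise-linear, and birational toggles.

\begin{MainC}
Let $H$ be a column toggle order on a finite poset $Q$. The following are equivalent.
\begin{enumerate}
\item $Q$ is ranked.
\item For every local family on $Q$, the elements $\togpro_H$ and $\row$ are conjugate in the group it generates.
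\item Birational $\togpro_H$ and birational $\row$ are conjugate by a diffeomorphism of $\R_{>0}^Q$.
\end{enumerate}
\end{MainC}

\textbf{The sections are arranged as follows.} Section~\ref{sec:whirl} expresses promotion and rowmotion through whirls and gives the small counterexample. Section~\ref{sec:equiv} constructs the equivariant bijections. Section~\ref{sec:converse} counts periodic points and proves Theorems~\ref{thm:ranked} and~\ref{thm:classify}. Section~\ref{sec:birational} proves Theorem~\ref{thm:birational} and records a question we leave open.

\subsection{A brief history of the correspondence}\label{subsec:history}

\subsubsection{Promotion and rowmotion}
P.~Cameron and D.~Fon-der-Flaass showed that rowmotion is obtained by toggling each element once, from top to bottom along any linear extension \cite[Lemma~1]{CF}. J.~Striker and N.~Williams~\cite{SW} proved it conjugate to toggling by columns for ranked posets projected to the plane, and K.~Dilks, O.~Pechenik, and Striker~\cite{DPS} did the same in every dimension. The paper \cite{DSV} introduced arbitrary posets and restriction functions. J.~Bernstein, Striker, and Vorland then passed to $P$-strict labelings and piecewise-linear toggles, again under a column hypothesis \cite[Theorem~2.20]{BSV}, and studied graded posets in~\cite{BSV2}. The applications to tableaux and graded posets in these papers are unaffected by our counterexamples.

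\subsubsection{Whirling and recombination}
Whirling is due to M.~Joseph, J.~Propp, and T.~Roby~\cite{JPR}. M.~Plante and Roby~\cite{PR}, extending an observation of S.~Haddadan, identified it with rowmotion on $P\times[k]$. D.~Einstein and Propp~\cite{EP} toggled a product of two chains one fiber at a time, and related promotion to rowmotion by a time shift they called \emph{recombination}. Vorland~\cite{Vor} extended recombination to higher dimensions. Lemma~\ref{lem:factor} and Theorem~\ref{thm:shift} adapt these ideas to $\Gamma(P,R)$.

\subsubsection{Equivalent orderings}
The equivalence in Definition~\ref{def:whirl} is generated by turning sources of an acyclic orientation into sinks, as shown by O.~Pretzel~\cite{Pre}. It is often called \emph{toric equivalence}. H.~Eriksson and K.~Eriksson~\cite{EE} proved that it describes conjugacy of Coxeter elements, and M.~Macauley and H.~Mortveit~\cite{MM} proved that it preserves the periodic orbit structure of any sequentially updated system. Our positive results follow quickly from this known principle once the actions are written as whirls. The converses do not, since elements that are not conjugate in an abstract group may have the same orbit structure on a given set. They are the main contribution of this paper.

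\section{Increasing labelings and whirling}\label{sec:whirl}
In this section, we recall $\Gamma(P,R)$, factor promotion and rowmotion into whirls, and compute an example. From now on, all restriction functions are consistent.

\subsection{The poset $\Gamma$}\label{subsec:gamma}
The elements of $\Gamma(P,R)$ are the pairs $(p,k)$ with $k\in R(p)$ and $k\neq\max R(p)$. Its order is generated by the following relations, imposed whenever both sides are elements:
\begin{enumerate}
\item[($\Gamma$1)] $(p,k^+)<(p,k)$;
\item[($\Gamma$2)] $(p,j)<(p',k)$, where $p\lessdot p'$ and $j$ is the largest label of $R(p)$ below $k$.
\end{enumerate}
Definition~2.11 of \cite{DSV} lists the irredundant relations among these.

The map $f\mapsto I_f=\{(p,k)\in\Gamma(P,R): k\geq f(p)\}$ is a bijection from $\inc{R}{P}$ to $J(\Gamma(P,R))$ \cite[Theorem~2.14]{DSV}. Indeed, the subsets closed downward under ($\Gamma$1) are the sets $I_f$ for arbitrary choices $f(p)\in R(p)$. Closure under ($\Gamma$2) says that $f(p')\leq k$ implies $f(p)<k$ for each $k\in R(p')$ with $k\leq\max R(p)$, and this is equivalent to $f(p)<f(p')$. We identify $f$ with $I_f$.

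The \emph{toggle} $t_x$ adds or removes $x$ when the result is an order ideal, and otherwise does nothing. Thus $t_{(p,k)}$ exchanges $k$ and $k^+$ at $p$ when the result is increasing. The toggles with a given $k$ commute and have product $\rho_k$, so $\incpro=\togpro_{H_\Gamma}$ \cite[Theorem~4.31]{DSV}.

We write $\inc{q}{P}$ and $\Gamma(P,q)$ when $R(p)$ is the interval of values taken at $p$ by the increasing labelings $P\to\{1,\dots,q\}$.

\subsection{Promotion and rowmotion whirl in opposite orders}

\begin{definition}\label{def:local}
A \emph{local family} on a finite poset $Q$ is a family $(g_x)_{x\in Q}$ of elements of a group such that $g_x$ and $g_y$ commute unless one of $x,y$ covers the other. For an ordering $\pi=(x_1,\dots,x_j)$ of $Q$, put $g_\pi=g_{x_j}\cdots g_{x_1}$. We write $\row$ for $g_\pi$ when $\alpha_\pi=0$. If $H:Q\to\Z$ takes different values at the two ends of each cover, we write $\togpro_H$ for $g_\pi$ when $H$ weakly increases along $\pi$.
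\end{definition}

These are well defined because $g_\pi$ depends only on $\alpha_\pi$. Two orderings with the same vector are linear extensions of one acyclic orientation of the Hasse diagram, so they differ by swaps of consecutive commuting factors. The toggles form a local family, and for them $\row$ is rowmotion \cite{CF}.

\begin{lemma}\label{lem:factor}
Let $(t_x)$ be a local family on $\Gamma(P,R)$, and let $g_p$ be the product of the $t_{(p,k)}$, with smaller $k$ acting first. Then $(g_p)$ is a local family on $P$. If $\alpha_\pi=1$ then $g_\pi$ is $\togpro_{H_\Gamma}$ of the family $(t_x)$, and if $\alpha_\pi=0$ then $g_\pi$ is $\row$ of the family $(t_x)$. When the $t_x$ are the toggles on order ideals, $g_p=w_p$.
\end{lemma}

\begin{proof}
Each cover of $\Gamma(P,R)$ has type ($\Gamma$1) or ($\Gamma$2), so $(g_p)$ is local. The products $g_\pi$, $\togpro_{H_\Gamma}$, and $\row$ use each $t_x$ once, so it suffices to compare them on covers. On a cover of type ($\Gamma$1), all three apply $t_{(p,k)}$ first. On a cover of type ($\Gamma$2) we have $j<k$, so $\togpro_{H_\Gamma}$ applies $t_{(p,j)}$ first, while $\row$ applies $t_{(p',k)}$ first. The product $g_\pi$ applies $t_{(p,j)}$ first exactly when $\alpha_\pi(p,p')=1$.

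For the last claim, use the notation of Definition~\ref{def:whirl}. For $i<j$, the toggle $t_{(p,k_i)}$ transposes $k_i$ and $k_{i+1}$, and the other toggles at $p$ act trivially. Applying these transpositions in increasing order sends $k_1$ to $k_j$ and every other $k_i$ to $k_{i-1}$.
\end{proof}

\subsection{A counterexample}

\begin{example}\label{ex:pentagon}
Let $P$ be the pentagon with covers $p_1\lessdot p_2\lessdot p_5$ and $p_1\lessdot p_3\lessdot p_4\lessdot p_5$. The covers of $\Gamma(P,5)$ form the hexagon
\[(p_1,1)\lessdot(p_3,2)\lessdot(p_4,3)\lessdot(p_5,4)\gtrdot(p_2,3)\lessdot(p_2,2)\gtrdot(p_1,1),\]
so $H_\Gamma$ is a column toggle order. Write each of the thirteen labelings in $\inc{5}{P}$ as the word $f(p_1)\cdots f(p_5)$. Promotion whirls from left to right, and its cycles are
\begin{gather*}
(12234,\ 13235,\ 12245,\ 14345,\ 23345),\qquad (13234,\ 12235,\ 14245,\ 13345,\ 24345),\\
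(12345,\ 14235,\ 13245).
\end{gather*}
Rowmotion whirls from right to left, and it is the single cycle
\begin{gather*}
(12234,\ 24345,\ 13345,\ 12245,\ 14235,\ 23345,\ 14345,\\
13245,\ 12235,\ 13234,\ 12345,\ 14245,\ 13235).
\end{gather*}
\end{example}

\begin{remark}
This example contradicts Theorems~4.1 and~4.19 and Corollary~4.2 of \cite{DSV}, as well as the case $\ell=1$ of \cite[Corollary~2.24]{BSV}. It also contradicts the resonance statement \cite[Corollary~4.35]{DSV}, since a $13$-cycle has no quotient of order $5$. The gap is in the sentence following \cite[Definition~4.10]{DSV}, which asserts that a certain strictly order-preserving function is a column toggle order. Such a function would be a rank function.
\end{remark}

\section{Equivariant bijections}\label{sec:equiv}
In this section, we prove the positive halves of the main results, first by conjugation and then by a formula.

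\subsection{Equivalent orderings give conjugate products}
The next lemma is the standard source-to-sink argument \cite{Pre,EE,MM}. We include the proof because whirls are not involutions.

\begin{lemma}\label{lem:conj}
Let $(g_p)$ be a local family on $P$. If $\pi$ and $\sigma$ are equivalent, then $g_\pi$ and $g_\sigma$ are conjugate in the group generated by the $g_p$.
\end{lemma}

\begin{proof}
Write $\alpha_\pi-\alpha_\sigma=\partial h$ and induct on $\max h-\min h$. If $h$ is constant, then $g_\pi=g_\sigma$. Otherwise let $S$ be the set where $h$ is smallest, and let $1_S$ be its indicator function.

Consider a cover $e$ with exactly one end in $S$. If that end is the lower one, then $\partial h(e)>0$, so $\alpha_\pi(e)=1$. If it is the upper one, then $\partial h(e)<0$, so $\alpha_\pi(e)=0$. In both cases the end in $S$ comes first in $\pi$. Hence $g_\pi=u'u$, where $u$ and $u'$ are the products over $S$ and $P\setminus S$ in the order of $\pi$.

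Let $\pi'$ list $P\setminus S$ and then $S$, each in the order of $\pi$. Then $g_{\pi'}=uu'=ug_\pi u^{-1}$ and $\alpha_{\pi'}-\alpha_\sigma=\partial(h+1_S)$, so induction applies.
\end{proof}

\begin{corollary}\label{cor:positive}
If $P$ is ranked, then $\togpro_{H_\Gamma}$ and $\row$ are conjugate for every $R$ and every local family on $\Gamma(P,R)$.
\end{corollary}

\begin{proof}
Since $1-0=\partial\rk$, this follows from Lemmas~\ref{lem:factor} and~\ref{lem:conj}.
\end{proof}

The \emph{$P$-strict labelings} $\mathcal L_{P\times[\ell]}(u,v,R)$ of \cite{BSV} are defined on a convex subposet of $P\times[\ell]$ specified by $u$ and $v$. They increase strictly along $P$ and weakly along $[\ell]$, and their labels over $p$ lie in $R(p)$. By \cite[Theorem~2.8]{BSV}, this set under promotion is in equivariant bijection with a set $\mathcal A^{\widehat B}(\Gamma(P,\widehat R))$ under $\togpro_{H_\Gamma}$. Here $\widehat R$ is a consistent enlargement of $R$, and the set consists of the order-preserving integer functions on $\Gamma(P,\widehat R)$ with certain values prescribed. The toggles are piecewise-linear, and we take them to be the identity at the prescribed elements. They form a local family, so Corollary~\ref{cor:positive} removes the column hypothesis here too.

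\begin{corollary}\label{cor:pstrict}
If $P$ is ranked, then for all $\ell,u,v,R$ as in \cite{BSV}, there is an equivariant bijection from $\mathcal L_{P\times[\ell]}(u,v,R)$ under promotion to $\mathcal A^{\widehat B}(\Gamma(P,\widehat R))$ under rowmotion.
\end{corollary}

\subsection{The bijection is a time shift}
Let $\Fix(g)$ be the set of labelings fixed by $g$. In the next theorem, the case $m=0$ means equality in the hypothesis and gives a bijection on all of $\inc{R}{P}$.

\begin{theorem}\label{thm:shift}
Let $m\geq0$, and suppose $\alpha_\pi-\alpha_\sigma\equiv\partial h\pmod m$ for some $h:P\to\Z$. Then
\[\Psi(f)(p)=\bigl(w_\pi^{-h(p)}(f)\bigr)(p)\]
defines a bijection $\Psi:\Fix(w_\pi^m)\to\Fix(w_\sigma^m)$ with $\Psi\circ w_\pi=w_\sigma\circ\Psi$.
\end{theorem}

\begin{proof}
Consider a sequence $(f_t)_{t\in\Z}$ of functions with $f_t(p)\in R(p)$. Let $A_t(p)$ be the set of $k\in R(p)$ such that
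\[f_{t+\alpha_\pi(r,p)}(r)<k\ \text{ for all } r\lessdot p,\qquad k<f_{t+1-\alpha_\pi(p,r)}(r)\ \text{ for all } r\gtrdot p.\]
We claim that $(f_t)$ is a trajectory of $w_\pi$ on $\inc{R}{P}$ if and only if, for all $p$ and $t$, the label $f_t(p)$ lies in $A_t(p)$ and $f_{t+1}(p)$ is its cyclic predecessor there. Necessity is the definition of $w_\pi$. Conversely, for $r\lessdot p$, the condition for $p$ at time $t-\alpha_\pi(r,p)$ gives $f_t(r)<f_t(p)$. So each $f_t$ is increasing, and induction along $\pi$ gives $w_\pi(f_t)=f_{t+1}$.

Now let $(f_t)$ be a trajectory of $w_\pi$ with $f_{t+m}=f_t$, and put $y_t(p)=f_{t-h(p)}(p)$. With $s=t-h(p)$, the hypothesis gives
\[y_{t+\alpha_\sigma(r,p)}(r)=f_{s+\alpha_\pi(r,p)}(r)\quad(r\lessdot p),\qquad y_{t+1-\alpha_\sigma(p,r)}(r)=f_{s+1-\alpha_\pi(p,r)}(r)\quad(r\gtrdot p).\]
Thus the condition for $y$ and $\sigma$ at $(p,t)$ is the condition for $f$ and $\pi$ at $(p,s)$. Hence $(y_t)$ is a trajectory of $w_\sigma$ with $y_{t+m}=y_t$. This construction commutes with shifting $t$, and the construction using $-h$ is its inverse.
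\end{proof}

\section{Orbit structure determines the ordering}\label{sec:converse}
This section proves the following two theorems.

\begin{theorem}\label{thm:ranked}
The following are equivalent.
\begin{enumerate}
\item $P$ is ranked.
\item For every consistent $R$, there is an equivariant bijection from $\inc{R}{P}$ under $\incpro$ to $J(\Gamma(P,R))$ under $\row$.
\item Such a bijection exists for every consistent $R$ whose values are intervals.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:classify}
The maps $w_\pi$ and $w_\sigma$ have the same orbit structure on $\inc{R}{P}$ for every consistent $R$ if and only if $\pi$ and $\sigma$ are equivalent.
\end{theorem}

Both rest on an exact count of periodic points when the sets $R(p)$ are long arithmetic progressions. We obtain this count in Subsection~\ref{subsec:count}. In Subsections~\ref{subsec:rank} and~\ref{subsec:classify}, we choose progressions for which it separates two given orderings.

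\subsection{Counting periodic labelings}\label{subsec:count}

\begin{definition}
Let $K,N\geq1$ and $D\geq2$ be integers, let $\phi:P\to\Z$, and put
\[R(p)=\{\phi(p)+Ki: 0\leq i<N\},\qquad \Delta=\lceil\partial\phi/K\rceil\in\Z^E.\]
We call $R$ \emph{staggered}, with \emph{length} $N$ and \emph{gap vector} $\Delta$, if $2\leq\Delta\leq D$ and $N\geq3n^2D$.
\end{definition}

A staggered restriction function is consistent, and its values are intervals when $K=1$. Let $B=\{\partial h: h\in\Z^P\}$, and for $\alpha,\Delta\in\Z^E$ put
\[a_\alpha(\Delta)=\#\{v\in-\alpha+B: 0\leq v\leq\Delta-2\}.\]

\begin{theorem}\label{thm:count}
Let $R$ be staggered with length $N$ and gap vector $\Delta$, and let $\kappa$ be the number of connected components of $P$. For every ordering $\pi$,
\[\#\Fix(w_\pi^N)=N^\kappa\, a_{\alpha_\pi}(\Delta).\]
\end{theorem}

Fix such $R$ and $\pi$ for the rest of this subsection, and write $\alpha=\alpha_\pi$. We record the label $\phi(p)+Ki$ by its \emph{position} $x(p)=i$. The increasing labelings are then the functions $x:P\to\{0,\dots,N-1\}$ with
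\begin{equation}\label{eq:constraint}
x(p)-x(p')\leq\Delta(p,p')-1\qquad\text{for all }p\lessdot p'.
\end{equation}
A cover is \emph{tight} when equality holds. If $x(p)>0$ and no cover $(r,p)$ is tight, then $w_p$ lowers $x(p)$ by one, and we call this whirl a \emph{descent}. Otherwise we call it a \emph{reset}. A reset raises $x(p)$, possibly by zero, until $x(p)=N-1$ or some cover $(p,r)$ is tight.

Given $x_0$, put $x_t=w_\pi^t(x_0)$ for $t\in\Z$. Let $[p,t]$ denote the whirl at $p$ performed in passing from $x_t$ to $x_{t+1}$. It has \emph{time} $t$, \emph{starts} at $x_t(p)$, and \emph{ends} at $x_{t+1}(p)$. The quantity
\[\tau_t(p)=t+x_t(p)\]
is unchanged by a descent of $p$ and is strictly increased by a reset of $p$. For $p\lessdot p'$, the whirls at $p$ and $p'$ alternate, and $[p,t]$ is followed by $[p',t']$ with $t'=t+1-\alpha(p,p')\in\{t,t+1\}$. We say these two whirls \emph{touch} if $(p,p')$ is tight between them.

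\begin{lemma}\label{lem:touch}
If $p\lessdot p'$ and $[p,t]$ touches $[p',t']$, then both are resets, and
\begin{equation}\label{eq:touch}
x_{t+1}(p)=x_{t'}(p')+\Delta(p,p')-1,\qquad 1\leq\tau_{t+1}(p)-\tau_{t'}(p')\leq D.
\end{equation}
Every reset starts at $0$ or touches a reset of a lower cover. Every reset ends at $N-1$ or touches a reset of an upper cover.
\end{lemma}

\begin{proof}
The equality in \eqref{eq:touch} is tightness. It gives $\tau_{t+1}(p)-\tau_{t'}(p')=\Delta(p,p')-(t'-t)$, which lies in $[1,D]$. If $[p,t]$ were a descent, then \eqref{eq:constraint} would fail just before it. The remaining statements follow from the definition of a reset.
\end{proof}

The key step is that on an orbit whose size divides $N$, no label ever obstructs another.

\begin{lemma}\label{lem:rigid}
If $x_N=x_0$, then $x_t(p)\equiv x_0(p)-t\pmod N$ for all $p$ and $t$.
\end{lemma}

\begin{proof}
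Call $p$ \emph{free} if one of its resets starts at $0$ and ends at $N-1$. Such a reset increases $\tau(p)$ by $N$. Since $\tau_{t+N}(p)=\tau_t(p)+N$, every element resets at least once per period, and a free element resets exactly once. Thus all resets of a free element go from $0$ to $N-1$, and it suffices to show that every element is free. All congruences below are modulo $N$.

\smallskip
\textbf{Step 1: Some $nD$ consecutive residues contain no reset time.}
Let $\nu(p)$ be the number of elements strictly above $p$. We claim that for all $t\geq0$ and all $p$,
\[\tau_t(p)\geq N\qquad\text{or}\qquad 0\leq\tau_t(p)-x_0(r)\leq\nu(p)D\ \text{ for some }r\in P.\]
This holds at $t=0$ with $r=p$. We induct over the whirls in the order they are performed. A descent preserves $\tau(p)$. A reset $[p,t]$ ending at $N-1$ gives $\tau_{t+1}(p)=t+N\geq N$. Any other reset $[p,t]$ touches some $[p',t']$ with $p'\gtrdot p$. Here $x_{t'}(p')$ is the position of $p'$ when $[p,t]$ is performed, so the claim is already known for $\tau_{t'}(p')$. It follows for $\tau_{t+1}(p)$ from \eqref{eq:touch} and $\nu(p)\geq\nu(p')+1$.

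If a reset $[p,t]$ with $0\leq t<N$ starts at $0$, then $t=\tau_t(p)$, so $t\in x_0(r)+[0,(n-1)D]$ for some $r$. By Lemma~\ref{lem:touch}, any reset leads through at most $n-1$ touches with lower covers to a reset starting at $0$, and each touch lowers the time by $0$ or $1$. By periodicity, every reset time is therefore congruent to a point of one of the $n$ intervals
\[x_0(r)+[0,(n-1)(D+1)],\qquad r\in P.\]
Each interval contains at most $2nD$ integers. At least $N-2n^2D\geq n^2D$ residues remain, and they form at most $n$ cyclic intervals. One of these has at least $nD$ elements.

\smallskip
\textbf{Step 2: Each reset $[p,t]$ of a nonfree element has a successor.}
By this we mean a reset $[r,s]$ of a nonfree element and an integer $\eta$ with
\[s\equiv t+\eta,\qquad 0\leq\eta\leq nD,\qquad\text{and}\qquad r>p\ \text{ if }\eta=0.\]
If $[p,t]$ touches a reset of a nonfree upper cover, that reset is a successor with $\eta\in\{0,1\}$.

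Otherwise, $[p,t]$ ends at $N-1$ or touches a reset of a free upper cover $p'$. In the first case $\tau_{t+1}(p)=t+N$. In the second case the reset of $p'$ starts at $0$, so $\tau_{t+1}(p)=t+\Delta(p,p')$ by \eqref{eq:touch}. Thus $\tau_{t+1}(p)\equiv t+\eta_0$ with $0\leq\eta_0\leq D$, where $\eta_0=0$ only if $[p,t]$ ends at $N-1$.

Let $[r,s]$ be the first reset of $p$ after $[p,t]$, so that $\tau_s(r)=\tau_{t+1}(p)$. Apply the following rules until one says to stop.
\begin{enumerate}
\item[(a)] If $[r,s]$ starts at $0$, stop. In this case $s=\tau_s(r)$.
\item[(b)] Otherwise, choose a reset $[r_1,s_1]$ touching $[r,s]$ with $r_1\lessdot r$. If $r_1$ is free, stop. In this case $[r_1,s_1]$ ends at $N-1$, so $x_s(r)=N-\Delta(r_1,r)$ and $s\equiv\tau_s(r)+\Delta(r_1,r)$.
\item[(c)] If $r_1$ is not free, replace $[r,s]$ by the first reset of $r_1$ after $[r_1,s_1]$. By \eqref{eq:touch}, this raises $\tau_s(r)$ by an amount in $[1,D]$.
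\end{enumerate}
The elements met form a descending chain in $P$. So we stop at a reset $[r,s]$ of a nonfree element with $s\equiv t+\eta$, where $\eta$ is $\eta_0$ plus at most $n-1$ terms from $[1,D]$. In particular $\eta\leq nD$.

Suppose $\eta=0$. Then $[p,t]$ ends at $N-1$, and rule (a) applied at once. So $r=p$ and $s\equiv t$, whence $x_t(p)=x_s(p)=0$. This makes $p$ free, a contradiction. Hence $\eta\geq1$, and $[r,s]$ is a successor.

\smallskip
\textbf{Step 3: Every element is free.}
If not, start with a reset of a nonfree element and take successors repeatedly. Adding up the numbers $\eta$ gives integers $t_0\leq t_1\leq\cdots$, each congruent to a reset time, with $t_{i+1}-t_i\leq nD$. A step with $\eta=0$ moves up in $P$, so there are never $n$ such steps in a row, and the sequence is unbounded. It therefore meets every set of $nD$ consecutive residues, contrary to Step~1.
\end{proof}

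\begin{proof}[Proof of Theorem~\ref{thm:count}]
For any $x_0:P\to\{0,\dots,N-1\}$, consider the process that runs through $\pi$ repeatedly and subtracts $1$ modulo $N$ from each position in turn. We claim that $x_0\in\Fix(w_\pi^N)$ if and only if every state of this process satisfies \eqref{eq:constraint}. Necessity is Lemma~\ref{lem:rigid}. Conversely, a move from $i$ to $i-1$, or from $0$ to $N-1$, between two increasing labelings is a whirl, so the process is the trajectory of $x_0$.

Fix a cover $e=(p,p')$, and let $v(e)\in\{0,\dots,N-1\}$ be the residue of $x_0(p)-x_0(p')-\alpha(e)$. In the process, $x(p)-x(p')$ is congruent to $v(e)$ after each move of $p$, and to $v(e)+1$ after each move of $p'$. Every pair of positions with either residue occurs. Among pairs with $x(p)-x(p')\equiv u$, where $0\leq u<N$, the largest difference is $u$. So \eqref{eq:constraint} always holds at $e$ exactly when the residues of $v(e)$ and $v(e)+1$ are both at most $\Delta(e)-1$. Since $\Delta(e)<N$, this means $v(e)\leq\Delta(e)-2$.

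It remains to count, for each $v$ with $0\leq v\leq\Delta-2$, the solutions $x_0$ of $\partial(-x_0)\equiv v+\alpha\pmod N$. There are $N^\kappa$ solutions if the signed sum of $v+\alpha$ around every simple cycle of the Hasse diagram is divisible by $N$, and none otherwise. Each such sum has absolute value less than $nD<N$. So solutions exist exactly when all these sums vanish, that is, when $v+\alpha\in B$.
\end{proof}

\begin{example}
For the pentagon of Example~\ref{ex:pentagon}, take $K=1$, $\phi=(0,3,2,4,6)$, and $N\geq225$. Then $\Delta$ is $3$ on the short side and $2$ on the long side, so $v$ vanishes on the long side. Its two entries on the short side lie in $\{0,1\}$, and they must sum to $1$ for promotion and to $0$ for rowmotion. Hence $\incpro^N$ has $2N$ fixed points and $\row^N$ has $N$.
\end{example}

\subsection{Intervals detect a rank function}\label{subsec:rank}
We will use the following observation several times.

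\begin{lemma}\label{lem:adjacent}
For each cover $e=(p,p')$, there is a linear extension $L_e:P\to\{1,\dots,n\}$ with $L_e(p')=L_e(p)+1$.
\end{lemma}

\begin{proof}
The elements strictly below $p'$, other than $p$, form an order ideal containing everything strictly below $p$. List this ideal first, then $p$, then $p'$, and then the rest of $P$.
\end{proof}

\begin{lemma}\label{lem:gap}
If $P$ is not ranked, there is $\Delta\in B$ with $\Delta\geq2$, $a_0(\Delta)=1$, and $a_1(\Delta)\geq2$.
\end{lemma}

\begin{proof}
Let $S=\{v\in B: v\geq1\}$, and write $|v|$ for the sum of the entries of $v$. We first find a linear form with positive coefficients that has two minimizers on $S$.

Choose $v_1\in S$ with $|v_1|$ minimal. Since $1\notin B$, some cover $e$ has $v_1(e)\geq2$. By Lemma~\ref{lem:adjacent}, there are $v\in S$ with $v(e)<v_1(e)$. For these $v$, the ratios
\[\frac{|v|-|v_1|}{v_1(e)-v(e)}\]
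are nonnegative rationals with bounded denominators. So they attain a minimum $\lambda\geq0$, say at $v_2$. Put $\omega(v)=|v|+\lambda v(e)$ and $\mu=\omega(v_1)$. Every $v\in S$ has $\omega(v)\geq\mu$. This follows from the choice of $v_1$ if $v(e)\geq v_1(e)$, and from the choice of $\lambda$ otherwise. Also $\omega(v_2)=\mu$ and $v_2\neq v_1$.

Let $\Delta=v_1+v_2$. Both $v_1-1$ and $v_2-1$ are counted by $a_1(\Delta)$, and $0$ is counted by $a_0(\Delta)$. Let $v$ be any vector counted by $a_0(\Delta)$. Then $\Delta-v=\partial\chi\geq2$ for some $\chi:P\to\Z$. The vectors $\partial\lfloor\chi/2\rfloor$ and $\partial\lceil\chi/2\rceil$ lie in $S$ and sum to $\Delta-v$. Hence $\omega(\Delta-v)\geq2\mu=\omega(\Delta)$, so $\omega(v)\leq0$. Since $v\geq0$, this forces $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ranked}]
Corollary~\ref{cor:positive} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is immediate. Suppose $P$ is not ranked. Take $\Delta=\partial\phi$ from Lemma~\ref{lem:gap}, and let $R(p)=[\phi(p),\phi(p)+N-1]$ with $N\geq3n^2\max\Delta$. By Lemma~\ref{lem:factor} and Theorem~\ref{thm:count},
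\[\#\Fix(\row^N)=N^\kappa\qquad\text{and}\qquad\#\Fix(\incpro^N)\geq2N^\kappa.\]
So (3) fails.
\end{proof}

\begin{remark}
The quantifier over $R$ is needed. If every $R(p)$ has at most two elements, then the whirls are involutions, so $\row=\incpro^{-1}$ on any poset.
\end{remark}

\subsection{Arithmetic progressions detect the equivalence class}\label{subsec:classify}

\begin{proof}[Proof of Theorem~\ref{thm:classify}]
The whirls form a local family, so equivalent orderings give conjugate maps by Lemma~\ref{lem:conj}. Conversely, suppose $w_\pi$ and $w_\sigma$ have the same orbit structure for every $R$. Write $\alpha=\alpha_\pi$ and $\beta=\alpha_\sigma$. By Theorem~\ref{thm:count}, $a_\alpha(\Delta)=a_\beta(\Delta)$ whenever $\Delta$ is the gap vector of a staggered restriction function.

Fix a cover $e$, and let $1_e\in\Z^E$ be its unit vector. Let $L_e'$ be obtained from $L_e$ by exchanging the values at the two ends of $e$. Then $\partial L_e'(e)=-1$, and all other entries of $\partial L_e'$ lie in $[1,n-1]$. Every $\Delta\geq2$ of the form $\partial\psi$ is a gap vector, with $K=1$ and $\phi=\psi$. Every $\Delta\geq2$ of the form $1_e+\partial\psi$ is also a gap vector, with $K=n$ and $\phi=n\psi-L_e'$.

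Take one variable for each cover, and for $c\in\Z^E$ define the formal power series
\[G_c=\sum_{v\in c+B,\ v\geq0}z^v.\]
It is nonzero, since we may add a large multiple of $\partial L_e$ to $c$. Splitting $\Delta-2$ as $v+(\Delta-2-v)$ gives
\[\sum_{\Delta\in b+B,\ \Delta\geq2}a_\alpha(\Delta)\,z^{\Delta-2}=G_{-\alpha}\,G_{b+\alpha-2}\]
for every $b\in\Z^E$. Therefore $G_{-\alpha}G_{b+\alpha-2}=G_{-\beta}G_{b+\beta-2}$ for $b=0$ and for $b=1_e$. Subtracting $z_e$ times the first identity from the second yields
\begin{equation}\label{eq:series}
G_{-\alpha}F_\alpha=G_{-\beta}F_\beta,\qquad\text{where}\quad F_\gamma=G_{1_e+\gamma-2}-z_eG_{\gamma-2}.
\end{equation}

The series $F_\gamma$ is the sum of the terms $z^v$ of $G_{1_e+\gamma-2}$ with $v(e)=0$, so it does not involve $z_e$. It is also nonzero. Indeed, given any vector of the coset, we may add a multiple of $\partial L_e$ to make its entry at $e$ zero. We may then add a large multiple of $\partial(L_e+L_e')$, which is zero at $e$ and positive elsewhere.

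Order monomials by total degree and then lexicographically, using a fixed order on $E$. Every nonzero series has a least monomial, and least monomials multiply. By \eqref{eq:series}, the least monomials of $G_{-\alpha}$ and $G_{-\beta}$ have the same exponent of $z_e$. Since $e$ was arbitrary, these monomials are equal. So the cosets $-\alpha+B$ and $-\beta+B$ meet, and $\alpha-\beta\in B$.
\end{proof}

\section{Column toggle orders and birational rowmotion}\label{sec:birational}
In this section, we show that birational toggles detect a rank function on each individual poset, with no restriction function to vary.

Let $\widehat Q$ be $Q$ with a least element $\hat0$ and a greatest element $\hat1$ adjoined. Extend each $y\in\R_{>0}^Q$ to $\widehat Q$ by fixed positive values at $\hat0$ and $\hat1$. The \emph{birational toggle} \cite{EP} at $v\in Q$ changes only the coordinate $y_v$, replacing it by
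\[\frac{\sum_{u\lessdot v}y_u}{y_v\sum_{u\gtrdot v}y_u^{-1}},\]
where covers are taken in $\widehat Q$. These toggles are smooth involutions of $\R_{>0}^Q$ and form a local family.

We will compare Jacobians at a fixed point. They are iteration matrices of successive overrelaxation, and our comparison is modeled on R.~Varga's study~\cite{Var} of D.~Young's consistent orderings for that method.

\begin{theorem}\label{thm:birational}
Let $H$ be a column toggle order on a finite poset $Q$. The following are equivalent.
\begin{enumerate}
\item $Q$ is ranked.
\item For every local family on $Q$, the elements $\togpro_H$ and $\row$ are conjugate in the group it generates.
\item Birational $\togpro_H$ and birational $\row$ are conjugate by a diffeomorphism of $\R_{>0}^Q$.
\end{enumerate}
\end{theorem}

\begin{proof}
An ordering $\pi$ defining $\togpro_H$ has $\alpha_\pi=(1+\partial H)/2$. If $Q$ is ranked, this equals $\partial\lfloor(\rk+H)/2\rfloor$, so Lemma~\ref{lem:conj} gives (1)$\Rightarrow$(2). The implication (2)$\Rightarrow$(3) is immediate. We now suppose that $Q$ is not ranked and show that (3) fails.

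\smallskip
\textbf{The fixed point.}
Let $\Phi(y)=\sum_{u\lessdot v}y_u/y_v$, summed over the covers of $\widehat Q$, and use the coordinates $\log y_v$ for $v\in Q$. The Hessian of $\Phi$ is the quadratic form $\sum_{u\lessdot v}(y_u/y_v)(\xi_u-\xi_v)^2$ with $\xi_{\hat0}=\xi_{\hat1}=0$, which is positive definite. A bound on $\Phi$ bounds each ratio $y_u/y_v$ from above. Following chains to $\hat0$ and $\hat1$, we see that it bounds each $\log y_v$ on both sides. So $\Phi$ has a unique critical point $y^*$.

The partial derivative of $\Phi$ at $v$ vanishes exactly when
\begin{equation}\label{eq:critical}
\sum_{u\lessdot v}y_u/y_v=\sum_{u\gtrdot v}y_v/y_u,
\end{equation}
that is, when the toggle at $v$ fixes $y$. A product using each toggle once changes each coordinate only once, so it fixes $y$ exactly when every toggle does. Thus $y^*$ is the only fixed point of $\togpro_H$, and the only fixed point of $\row$. A conjugating diffeomorphism must fix $y^*$. It therefore suffices to show that the two Jacobians at $y^*$ have different characteristic polynomials.

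\smallskip
\textbf{The Jacobians.}
For $u\lessdot v$, put $c_{uv}=c_{vu}=y_u^*/y_v^*$, and put $c_{uv}=0$ for all other pairs. Let $m_v$ be the common value of the two sides of \eqref{eq:critical} at $y^*$. Define the $Q\times Q$ matrix $M$ by $M_{vu}=c_{vu}/m_v$. The derivative of the toggle at $v$ replaces $\xi_v$ by $-\xi_v+(M\xi)_v$.

The Hessian at $y^*$ is $\operatorname{diag}(m)(2I-M)$, so the eigenvalues of $M$ are real and less than $2$. Since $M$ is nonnegative, the Perron--Frobenius theorem shows that its spectral radius is less than $2$.

Given an ordering of $Q$, write $M=M^-+M^+$, where $M^-$ retains the entries $M_{vu}$ for which $u$ precedes $v$. The Jacobian $\mathcal J$ of the corresponding toggle product satisfies $\mathcal J=-I+M^-\mathcal J+M^+$. Since $\det(I-M^-)=1$, for $s>0$ we obtain
\[\det(s^2I-\mathcal J)=(s^2+1)^{|Q|}\det(I-M_s),\qquad M_s=\frac{sM^-+s^{-1}M^+}{s+s^{-1}}.\]

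\smallskip
\textbf{The comparison.}
As $M_1=M/2$, we may fix $s>1$ so that $M_s$ has spectral radius less than $1$ for both orderings. For a closed walk $\gamma=(v_0,\dots,v_k=v_0)$ in the Hasse diagram of $Q$, let $M(\gamma)=\prod_iM_{v_{i-1}v_i}>0$. Let $\theta(\gamma)$ be the number of steps to an earlier element of the ordering minus the number of steps to a later one. Reversing $\gamma$ preserves $M(\gamma)$ and negates $\theta(\gamma)$. Hence
\[-\log\det(I-M_s)=\sum_{k\geq1}\frac{\operatorname{tr}(M_s^k)}{k}=\sum_{k\geq1}\frac{1}{k(s+s^{-1})^k}\sum_{\gamma\text{ of length }k}M(\gamma)\,\frac{s^{\theta(\gamma)}+s^{-\theta(\gamma)}}{2}.\]
The last factor is at least $1$, with equality exactly when $\theta(\gamma)=0$.

For $\togpro_H$, a step to an earlier element lowers $H$ by one and a step to a later element raises it by one, so $\theta(\gamma)=0$ for all $\gamma$. For $\row$, the number $\theta(\gamma)$ counts upward steps minus downward steps. Since $Q$ is not ranked, it is nonzero for some $\gamma$. The sum is therefore strictly larger for $\row$, and the characteristic polynomials differ.
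\end{proof}

This settles the birational question for a global bound on the labels.

\begin{corollary}\label{cor:global}
Let $q>n$. On $\Gamma(P,q)$, birational $\togpro_{H_\Gamma}$ and birational $\row$ are conjugate by a diffeomorphism if and only if $P$ is ranked.
\end{corollary}

\begin{proof}
If $P$ is ranked, apply Corollary~\ref{cor:positive}. For the converse, the covers of $\Gamma(P,q)$ are the relations $(p,k+1)\lessdot(p,k)$ and $(p,k)\lessdot(p',k+1)$ with $p\lessdot p'$, whenever both sides are elements \cite[Theorem~2.21]{DSV}. So $H_\Gamma$ is a column toggle order, and Theorem~\ref{thm:birational} provides a rank function $\varrho$ on $\Gamma(P,q)$.

For any linear extension $L$ of $P$, both $L$ and $L+1$ lie in $\inc{q}{P}$, so every pair $(p,L(p))$ belongs to $\Gamma(P,q)$. The number $\chi(p)=\varrho(p,k)+k$ does not depend on $k$. For a cover $e=(p,p')$, we have $(p,L_e(p))\lessdot(p',L_e(p'))$, so $\partial\chi(e)=2$. Hence $\lfloor\chi/2\rfloor$ is a rank function on $P$.
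\end{proof}

\begin{remark}
We have not proved the analogue of Corollary~\ref{cor:global} for order ideals. Example~\ref{ex:pentagon} uses a global bound, but the intervals in the proof of Theorem~\ref{thm:ranked} do not come from one. We do not know whether every unranked $P$ has some $q$ for which $\incpro$ on $\inc{q}{P}$ and $\row$ on $J(\Gamma(P,q))$ have different orbit structures.
\end{remark}

\end{document}
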